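\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dk}{\,\mathrm{d}k}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\renewcommand{\SS}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
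\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Global energy minimisers and stability of solitary gravity-capillary water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groves \& Wahl\'en constructed solitary gravity-capillary waves with constant vorticity $\omega$ by minimising the energy at small fixed momentum over a small ball in $H^2(\R)$. Their stability theorem applies to solutions which are assumed to stay in that ball. We remove both smallness conditions when the Bond number satisfies $\beta\geq\frac32(1+\omega^2)$. The energy has a global minimiser if and only if the momentum lies in a certain compact interval, whose length is at least of order $\sqrt\beta$. The minimisers are smooth solitary waves, they include waves of finite amplitude and waves on currents with a critical level, and they form a stable set without any \emph{a priori} bound on the solution. A lower bound on $\beta$ of order $\omega^2$ is necessary.

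For arbitrary $\beta>0$ and $\omega\in\R$, including the critical Bond number, we prove existence and stability at small momentum, again without an \emph{a priori} bound.
\end{abstract}

\section{Introduction}

\subsection{Variational formulation of the hydrodynamic problem}

\subsubsection{The water-wave problem}

A layer of perfect fluid with constant vorticity $\omega$ occupies the domain $\Sigma_\eta=\{0<y<h\}$, where $h=1+\eta$. We use units in which the density, the undisturbed depth and the acceleration due to gravity equal one, and denote the coefficient of surface tension (the Bond number) by $\beta>0$. The velocity field is $(\phi_x+\omega(1-y),\phi_y)=(\Psi_y,-\Psi_x)$, where $\phi$ is harmonic and $\phi_y=0$ on the bed. On the free surface
\[
\eta_t=\phi_y-\eta_x\phi_x+\omega\eta\eta_x,\qquad
\phi_t=-\tfrac12|\nabla\Psi|^2-\omega\Psi-\eta+\beta(\sin\theta)_x,\qquad \theta=\arctan\eta_x .
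\]
A \emph{solitary wave} with speed $\nu$ is a non-trivial solution which depends upon $x$ and $t$ through $x+\nu t$ and tends to the shear flow at infinity. Write
\[
m=\nu+\tfrac12\omega,\qquad p_\nu(t)=\tfrac12\nu^2-t ,
\]
so that $m$ is the mass flux in the frame of the wave. The stream function $\psi$ in this frame satisfies
\begin{gather}
-\Delta\psi=\omega\ \text{ in }\Sigma_\eta,\qquad \psi|_{y=0}=-m,\qquad \psi|_{y=h}=0, \label{stream}\\
\beta(\sin\theta)'=\tfrac12q^2-p_\nu(\eta),\qquad q=|\nabla\psi|\big|_{y=h}. \label{Bernoulli}
\end{gather}

\subsubsection{Energy and momentum}

The problem is Hamiltonian (Wahl\'en \cite{W}). With $\xi=\phi|_{y=h}$ and $\SS(\eta)=\int(\sqrt{1+\eta'^2}-1)\dx$, its conserved energy and momentum are
\begin{align*}
\HH&=\frac12\int_{\Sigma_\eta}|\nabla\phi|^2+\int\Big(\omega\xi\eta\eta'+\frac{\omega^2}{6}\eta^3+\frac12\eta^2\Big)\dx+\beta\SS(\eta),\\
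\II&=\int\Big(\xi\eta'+\frac\omega2\eta^2\Big)\dx .
\end{align*}
Solitary waves are critical points of $\HH-\nu\II$. We look for those which minimise $\HH$ under the constraint $\II=2\mu$.

\subsubsection{Functional-analytic framework}

Let $\|\cdot\|_r$ and $\|\cdot\|_{1,\infty}$ be the norms of $H^r(\R)$ and $W^{1,\infty}(\R)$, and put
\[
X=\{\eta\in H^1(\R)\cap W^{1,\infty}(\R):\inf\eta>-1\},\qquad X_\delta=\{\eta\in X:\|\eta\|_\infty<\delta\}.
\]
A \emph{state} is a pair $s=(\eta,\phi)$ with $\eta\in X$ and $\nabla\phi\in L^2(\Sigma_\eta)$. The potential is taken modulo constants and need not be harmonic. Integrals involving $\xi$ are defined by
\begin{equation}\label{pairing}
\int\xi f'\dx=\int_{\Sigma_\eta}(F_x\phi_y-F_y\phi_x),
\end{equation}
where $F\in H^1(\Sigma_\eta)$ is any function equal to $f$ on the surface and to zero on the bed, for example $yf/h$. We extend $\nabla\phi$ by zero and use the metric
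\[
d(s_1,s_2)=\|\eta_1-\eta_2\|_0+\SS(\eta_1-\eta_2)^{\frac12}+\|\nabla\phi_1-\nabla\phi_2\|_{L^2(\R^2)} .
\]
The triangle inequality holds because $t\mapsto(\sqrt{1+t^2}-1)^{1/2}$ is sub-additive. Finally, define
\[
c_\mu=\inf\{\HH(s):\II(s)=2\mu\}
\]
and let $D_\mu$ be the set of minimisers. A \emph{minimising sequence} is a sequence of states with $\II\to2\mu$ and $\HH\to c_\mu$.

\subsection{Heuristics}

The linear dispersion relation is $g_\nu(k)=0$, where
\[
g_\nu(k)=1+\beta k^2-\omega\nu-\nu^2|k|\coth|k| .
\]
The speeds for which $g_\nu\geq0$ on $\R$ form an interval $[\nu_-,\nu_+]$ with $\nu_-<0<\nu_+$. Put
\[
m_0=(1+\tfrac14\omega^2)^{\frac12},\qquad \Lambda=(m_0+\tfrac12|\omega|)^2,\qquad \bc=\tfrac13(m_0-\tfrac12\omega)^2 .
\]
Since $g_\nu(0)=m_0^2-m^2$, we have $\nu_\pm^2\leq\Lambda$, and $\nu_+=m_0-\frac12\omega$ precisely when $\beta\geq\bc$. Negative momenta are covered by the symmetry $(\phi,\omega,\mu,\nu)\mapsto-(\phi,\omega,\mu,\nu)$.

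Small minimisers have speeds near $\nu_\pm$. At large momentum they compete with profiles which have a narrow notch reaching almost to the bed. A notch can absorb any amount of momentum at a bounded cost in $\HH+\frac12\omega\II$. One therefore expects $c_\mu+\omega\mu$ to be constant beyond a critical momentum, and minimisers to cease to exist there. Dark solitons behave similarly, with a zero of the wave function in place of the notch (B\'ethuel, Gravejat \& Saut \cite{BGS}; see also de Laire \& Mennuni \cite{dLM}).

\subsection{The main results}

Our point of departure is the following theorem, which builds on the irrotational theory of Buffoni \cite{Buffoni}.

\begin{theorem}[Groves \& Wahl\'en \cite{GW}]\label{GWthm}
Suppose that $\beta\neq\bc$, that $U$ is a sufficiently small ball about the origin in $H^2(\R)$ and that $\mu>0$ is sufficiently small. The infimum $c^U_\mu$ of $\HH$ over states with $\eta\in U$ and $\II=2\mu$ is attained. Furthermore $c^U_\mu<2\nu_+\mu$, and $c^U_{a\mu}<ac^U_\mu$ whenever $a>1$ and $a\mu$ is sufficiently small.
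\end{theorem}

(See Theorem 1.5, Lemma 3.2 and \S4.4 in \cite{GW}.) Groves \& Wahl\'en also identify the Korteweg--de Vries and nonlinear Schr\"odinger limits of the minimisers. They prove compactness of minimising sequences, and stability of the set of minimisers, under the hypothesis that the profiles stay strictly inside $U$.

Later existence results for solitary waves with surface tension and constant vorticity also concern small amplitudes; see Sinambela \cite{Sin} for two layers, Rowan \& Wan \cite{RW} for deep water and Hsiao \emph{et al.} \cite{HLTZ} for pure capillary waves. The orbital stability theorems of Mielke \cite{Mielke}, Varholm, Wahl\'en \& Walsh \cite{VWW}, Sinambela \cite{Sin} and Slease, Walsh \& Zhong \cite{SWZ} assume a bound in a norm stronger than the energy norm. Large solitary waves with constant vorticity were constructed by Haziot \& Wheeler \cite{HW} in the absence of surface tension.

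Our main theorem solves the minimisation problem for every momentum, with no restriction on the size of the competitors. Define
\[
\beta_1=\int_{-1}^2(\tfrac12\Lambda-t)_+\dt=
\begin{cases}\frac18(\Lambda+2)^2,&|\omega|\leq\frac32,\\[1mm] \frac32(\Lambda-1),&|\omega|\geq\frac32 .\end{cases}
\]
Thus $\beta_1=\frac98$ for $\omega=0$. The identity $1+\omega^2=\Lambda-1+\Lambda^{-1}$, together with $\Lambda(\Lambda-4)^2<12$ for $\Lambda\in[1,4]$, gives
\begin{equation}\label{beta1}
m_0^2\leq1+\omega^2\leq\Lambda\leq\beta_1,\qquad \tfrac32\omega^2\leq\beta_1<\tfrac32(1+\omega^2).
\end{equation}

\begin{theorem}\label{global}
Suppose that $\omega\in\R$ and $\beta>\beta_1$. There are finite numbers $\mu_-<-\frac16\sqrt\beta$ and $\mu_+>\frac16\sqrt\beta$ with the following properties.
\begin{enumerate}
\item The set $D_\mu$ is non-empty if and only if $\mu_-\leq\mu\leq\mu_+$.
\item If $0\neq\mu\in(\mu_-,\mu_+)$, every minimising sequence has a subsequence which converges in $d$, after translations, to an element of $D_\mu$.
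\item On each of $[\mu_-,0)$ and $(0,\mu_+]$ the function $e(\mu)=c_\mu+\omega\mu$ increases strictly with $|\mu|$, while $e(\mu)/|\mu|$ decreases strictly. Outside $(\mu_-,\mu_+)$ the function $e$ equals a constant $E_*\in[\frac13m_0\sqrt\beta,m_0\sqrt\beta]$.
\item For $\mu\neq0$ each element of $D_\mu$ is a smooth solitary wave with $0<m\sgn\mu<m_0$. If $|\mu|\geq\frac16\sqrt\beta$, then $|m|<0.945\,m_0$ and $\|\eta\|_\infty>\frac1{15}$.
\end{enumerate}
\end{theorem}

When $|\omega|\geq6$ the waves with $|\mu|\geq\frac16\sqrt\beta$ satisfy $|m|<\frac12|\omega|$. The relative velocity $m+\omega(\frac12-y)$ of the underlying current then changes sign, so that there is a critical level.

For general $\beta$ the ball $U$ can be replaced by a restriction on the amplitude alone.

\begin{theorem}\label{local}
Suppose that $\omega\in\R$ and $\beta>0$. There are $\delta,\mu_0>0$ such that the following statements hold for $0<|\mu|<\mu_0$ when $c_\mu$ and $D_\mu$ are defined using only states with $\eta\in X_\delta$.
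\begin{enumerate}
\item The set $D_\mu$ is non-empty and consists of smooth solitary waves with $\|\eta\|_2^2\leq C|\mu|$. For $\beta\neq\bc$ and $\mu>0$ it is the set of minimisers in Theorem \ref{GWthm}.
\item Every minimising sequence has a subsequence which converges in $d$, after translations, to an element of $D_\mu$.
\end{enumerate}
\end{theorem}

One would like to have Theorem \ref{global} for all $\beta>0$. That statement is false for every $\omega$.

\begin{theorem}\label{sharp}
Let $c_\mu$ be the infimum over all states.
\begin{enumerate}
\item If $\beta<4\omega^2/\pi^5$, then $c_\mu=-\infty$ for every $\mu$.
\item If $\omega=0$ and $\beta$ is sufficiently small, there are momenta with $c_\mu<\sup_t c_t$ for which $D_\mu$ is empty.
\end{enumerate}
\end{theorem}

The growth of $\beta_1$ with $\omega$ is therefore optimal. We do not claim that the value of $\beta_1$ is optimal, and the global problem for intermediate Bond numbers is left open.

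The proofs have three main ingredients. First, the penalisation used in \cite{Buffoni,GW} is replaced by an explicit truncation, which removes fluid next to steep parts of the surface and lowers $\HH-\nu\II$ (Section \ref{setting}). The idea of gaining regularity by removing material is taken from work on optimal compliance and strained films (Chambolle \& Larsen \cite{CLar}, Fonseca \emph{et al.} \cite{FFLM}). Second, strict sub-additivity at finite amplitude follows from a sharp weighted inequality for harmonic functions, which takes the place of a model equation (Section \ref{SSA}). Third, minimisers stay uniformly away from the bed, and this settles what happens at and beyond $\mu_\pm$.

\subsection{Energetic stability}

The argument of Cazenave \& Lions \cite{CL} turns compactness into stability.

\begin{theorem}\label{stable}
Let $D_\mu$ be as in Theorem \ref{global} with $0\neq\mu\in[\mu_-,\mu_+]$, or as in Theorem \ref{local}. For each $\eps>0$ there is $\eps'>0$ with the following property. If $s(t)$, $0\leq t<T\leq\infty$, is a family of states along which $\HH$ and $\II$ are constant and $\eta(t)$ is continuous in $L^\infty(\R)$, then
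\[
\dist(s(0),D_\mu)<\eps'\quad\Longrightarrow\quad\dist(s(t),D_\mu)<\eps,\quad 0\leq t<T .
\]
\end{theorem}

No bound on the amplitude, slope or curvature of $\eta(t)$ is assumed. The theorem applies for as long as the solution exists and its surface is a graph. As in \cite{GW}, it concerns the set $D_\mu$; we do not prove that the minimiser is unique up to translations.

\section{The functional-analytic setting}\label{setting}

The letters $c$, $C$ denote positive constants. Except in the appendix they may depend upon $\beta$ and $\omega$.

\subsection{Variational functionals}

Put $b(t)=\frac12\omega t^2-\nu t$. Let $\varphi\in H^1(\Sigma_\eta)$ be the harmonic function equal to $b(\eta)$ on the surface and to zero on the bed, so that $\psi=\varphi-b(y-1)$ solves \eqref{stream}. Taking $F=\varphi$ in \eqref{pairing} and writing $\nabla^\perp=(\partial_y,-\partial_x)$, we obtain
\begin{equation}\label{square}
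(\HH-\nu\II)(s)=\FF_\nu(\eta)+\frac12\int_{\Sigma_\eta}|\nabla\phi-\nabla^\perp\varphi|^2 ,
\end{equation}
where
\[
\FF_\nu(\eta)=\beta\SS(\eta)+\int\Big(\frac{1-\omega\nu}2\eta^2+\frac{\omega^2}6\eta^3\Big)\dx-\frac12\int_{\Sigma_\eta}|\nabla\varphi|^2
=\KK(\eta)+2\nu\GG(\eta)-\nu^2\LL(\eta).
\]
The last equation defines $\KK$, $\GG$ and $\LL$. These are the functionals of \cite{GW}, and they are analytic near the origin in $H^2(\R)$ \cite[\S2.2]{GW}. The field $\nabla^\perp\varphi$ is a gradient, and the corresponding state has momentum $2\nu\LL-2\GG$. For $\eta\neq0$ the minimum of $\HH(\eta,\cdot)$ under the constraint $\II=2\mu$ is therefore
\begin{equation}\label{Jmu}
\JJ_\mu(\eta)=\max_\nu\big(\FF_\nu(\eta)+2\nu\mu\big)=\KK(\eta)+\frac{(\mu+\GG(\eta))^2}{\LL(\eta)} .
\end{equation}
It is attained only when $\nabla\phi=\nabla^\perp\varphi$ with $\nu=(\mu+\GG)/\LL$, and we call this $\nu$ the \emph{speed}. In particular, an element of $D_\mu$ with $\eta\neq0$ and speed $\nu$ satisfies
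\begin{equation}\label{support}
c_\mu=\FF_\nu(\eta)+2\nu\mu,\qquad c_{\mu+t}\leq c_\mu+2\nu t+t^2/\LL(\eta),\quad t\in\R .
\end{equation}

Write $\varphi=yb(\eta)/h+\chi$ with $\chi\in H^1_0(\Sigma_\eta)$. Since $b(\eta)=\eta(\frac12\omega h-m)$, one finds that
\begin{equation}\label{laminar}
\FF_\nu=\beta\SS+\int W_\nu(\eta)\dx-\NN_\nu,\qquad
W_\nu(\eta)=\frac{\eta^2}2+\frac{\omega^2}{24}\eta^2(3+\eta)-\frac{m^2\eta^2}{2h},
\end{equation}
where $\NN_\nu=\frac12\int_{\Sigma_\eta}(\varphi_x^2+\chi_y^2)$. By Dirichlet's principle $\NN_\nu$ does not decrease when $\chi$ is replaced by zero, so that
\begin{equation}\label{Nbound}
0\leq\NN_\nu\leq\frac16\int h\Big(\frac mh-\frac{\omega h}2\Big)^2\eta'^2\dx,\qquad
\int\frac{\eta^2}{2h}\dx\leq\LL\leq\int\frac{3\eta^2+\eta'^2}{6h}\dx .
\end{equation}
The bounds for $\LL$ follow by comparing coefficients of $m^2$. We also use the elementary inequality
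\begin{equation}\label{MM}
a(\sqrt{1+t^2}-1)+w\geq\sqrt{aw}\,|t|,\qquad 0\leq w\leq a .
\end{equation}
It shows that $\QQ(f):=\SS(f)+\|f\|_0^2\geq\min\{\|f\|_\infty^2,1\}$. Convergence in $d$ thus implies uniform convergence of the profiles.

\subsection{Truncation of the fluid domain}

\begin{lemma}\label{removal}
Let $s=(\eta,\phi)$ be a state. Suppose that $\tilde\eta\in X$, $\tilde\eta\leq\eta$ and $Z=\Sigma_\eta\setminus\Sigma_{\tilde\eta}$ has finite area. The state $\tilde s=(\tilde\eta,\phi|_{\Sigma_{\tilde\eta}})$ satisfies
\begin{equation}\label{remove}
(\HH-\nu\II)(s)-(\HH-\nu\II)(\tilde s)=\beta\big(\SS(\eta)-\SS(\tilde\eta)\big)+\int_Z\big(\tfrac12|\mathbf u|^2-p_\nu(y-1)\big),
\end{equation}
where $\mathbf u=\nabla\phi+(\nu+\omega(1-y),0)$. Consequently
\begin{equation}\label{removeF}
\FF_\nu(\eta)\geq\FF_\nu(\tilde\eta)+\beta\big(\SS(\eta)-\SS(\tilde\eta)\big)-\int_Zp_\nu(y-1).
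\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{pairing} with $F=yb(\tilde\eta)/(1+\tilde\eta)$ in $\Sigma_{\tilde\eta}$ and $F=b(y-1)$ in $Z$. Equation \eqref{remove} follows because the derivative of $\frac12(1-\omega\nu)t^2+\frac16\omega^2t^3$ is $\frac12(\nu-\omega t)^2-p_\nu(t)$. Choosing $\nabla\phi=\nabla^\perp\varphi$ and using \eqref{square} gives \eqref{removeF}.
\end{proof}

The profile $\tilde\eta$ is produced by a variant of the rising sun construction.

\begin{lemma}\label{trunc}
Let $f$ be bounded and Lipschitz with $\SS(f)<\infty$, and let $\gamma:[\inf f,\sup f]\to(0,1)$ be continuous and non-decreasing. There is a Lipschitz function $\tilde f$, called the $\gamma$-truncation of $f$, such that
\[
\inf f\leq\tilde f\leq f,\qquad \sqrt{1+\tilde f'^2}\leq\frac1{\gamma(\tilde f)},\qquad
\SS(f)-\SS(\tilde f)\geq\int\big(\gamma(f)-\gamma(\tilde f)\big)\dx .
\]
If $f\in X$ and $\gamma'\geq c>0$, then $f-\tilde f\in L^1(\R)$ and $\tilde f\in X$.
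\end{lemma}
\begin{proof}
Let $\Gamma$ be a primitive of $\gamma(1-\gamma^2)^{-1/2}$ and define $f_1$ by
\[
\Gamma(f_1(x))=\inf_{x'\leq x}\big(\Gamma(f(x'))+x-x'\big).
\]
Then $f_1$ is Lipschitz, $\inf f\leq f_1\leq f$ and $\Gamma(f_1)'\leq1$. On each component $I$ of $\{f_1<f\}$ we have $\Gamma(f_1)'=1$, so $I$ is bounded and $f_1=f$ at its endpoints. By the Cauchy--Schwarz inequality,
\[
\int_I\sqrt{1+f'^2}\dx\geq\int_I\gamma(f)\dx+\int_I\sqrt{1-\gamma(f)^2}\,f'\dx ,
\]
with equality when $f$ is replaced by $f_1$. The last integral is the same for both functions. Summing over $I$ gives $\SS(f)-\SS(f_1)\geq\int(\gamma(f)-\gamma(f_1))\dx$.

Apply the mirror image of this construction to $f_1$ to obtain $\tilde f$. Almost everywhere $\Gamma(\tilde f)'\geq-1$, and this derivative equals either $-1$ or $\Gamma(f_1)'$. Hence $|\Gamma(\tilde f)'|\leq1$, which is the stated bound on the slope.
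\end{proof}

\begin{corollary}\label{smallamp}
If $\eta\in X$ and $a=\|\eta\|_\infty$ is sufficiently small, then $\FF_0(\eta)\geq c\QQ(\eta)$ and $\FF_{\nu_\pm}(\eta)\geq-Ca^{1/2}\QQ(\eta)$.
\end{corollary}
\begin{proof}
Truncate with $\gamma(t)=1-K(2a-t)$, where $K=(\Lambda+2)/\beta$, and write $\sigma=\SS(\eta)-\SS(\tilde\eta)$. Then $\|\tilde\eta\|_{1,\infty}\leq Ca^{1/2}$ and $K\|\eta-\tilde\eta\|_{L^1}\leq\sigma$, so $\|\tilde\eta\|_1^2+\sigma$ is comparable to $\QQ(\eta)$. The map $y\mapsto y/(1+\tilde\eta)$ changes Dirichlet integrals by a factor $1+O(a^{1/2})$. For $\nu^2\leq\Lambda$ inequality \eqref{removeF} therefore gives
\[
\FF_\nu(\eta)\geq\FF_\nu(\tilde\eta)+\tfrac12\beta\sigma\geq\frac12\int g_\nu|\hat{\tilde\eta}|^2\dk-Ca^{\frac12}\|\tilde\eta\|_1^2+\tfrac12\beta\sigma .
\]
Now use $g_0=1+\beta k^2$ and $g_{\nu_\pm}\geq0$.
\end{proof}

\begin{corollary}\label{cont}
The functionals $\HH$ and $\II$ are continuous with respect to $d$.
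\end{corollary}
\begin{proof}
Let $s_n\to s$. Only the terms containing $\xi$ need attention. Let $\tilde f_n$ be the truncation of $\eta_n-\eta$ with $\gamma(t)=\frac12+t$, and put $\tilde\eta_n=\eta+\tilde f_n\leq\eta_n$. These profiles are uniformly Lipschitz and converge to $\eta$ in $H^1(\R)$, and $\|\eta_n-\tilde\eta_n\|_{L^1}\to0$. The functions $F_n$ in the proof of Lemma \ref{removal} therefore satisfy $\nabla F_n\to\nabla(yb(\eta)/h)$ in $L^2(\R^2)$, gradients being extended by zero. We may thus pass to the limit in \eqref{pairing} for every $\nu$.
\end{proof}

\subsection{Regularity of minimisers}

\begin{proposition}\label{regular}
Suppose that $\eta$ minimises $\JJ_\mu$ over $X\setminus\{0\}$ or $X_\delta\setminus\{0\}$, with speed $\nu$. Then $\eta$ and $\psi$ are smooth with bounded derivatives and satisfy \eqref{stream}, \eqref{Bernoulli}. Moreover $\|\eta\|_2\leq C\|\eta\|_1$, where $C$ depends only upon $\beta$, $\omega$ and bounds for $|\nu|$, $\|\eta\|_{1,\infty}$ and $1/\inf h$.
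\end{proposition}
\begin{proof}
A direct calculation gives, for each $x$,
\begin{equation}\label{density}
\int_0^h\big(\omega\psi-\tfrac12\psi_y^2-p_\nu(y-1)\big)\dy=C_\nu+W_\nu(\eta)-\frac12\int_0^h\chi_y^2\dy ,
\end{equation}
where $C_\nu$ is a constant. Thus $\FF_\nu-\beta\SS$ is the integral of $\omega\psi-\frac12|\nabla\psi|^2-p_\nu$, with $C_\nu$ subtracted from each vertical section, and $\psi$ maximises this integral for its boundary values.

Deform the domain by $(x,y)\mapsto(x,(1+\eps\rho(x))y)$ with $\rho\in C_c^\infty(\R)$. Pulled back to $\Sigma_\eta$, the maximisation problem is quadratic and its coefficients are smooth in $\eps$. So $\FF_\nu$ is differentiable in $\eps$, and its derivative may be computed by transporting $\psi$. This derivative vanishes by \eqref{Jmu}. With $T=\nabla\psi\otimes\nabla\psi+(\omega\psi-\frac12|\nabla\psi|^2)I$ we obtain
\begin{equation}\label{weak}
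\int\big(\beta\sin\theta\,(h\rho)'-hp_\nu(\eta)\rho\big)\dx+\int_{\Sigma_\eta}(y\rho'T_{12}+\rho T_{22})=0 .
\end{equation}

In polar coordinates about a point of the surface, $\Sigma_\eta$ lies in a sector $|\vartheta|<\frac\pi2+\arctan\|\eta'\|_\infty<\pi$. The function $\psi$ is bounded by the maximum principle. We compare it with $\pm Cr^\alpha\cos\alpha'\vartheta$, where $\frac12<\alpha<\alpha'$ and $\alpha'$ is close to $\frac12$, and then use interior estimates (and odd reflection of $\varphi$ at the bed). This gives
\[
|\nabla^j\psi|\leq C(h-y)^{\alpha-j},\qquad j=0,1,2 .
\]
Hence $\int_0^hT_{22}\dy$ is bounded. Furthermore $\int_0^hyT_{12}\dy$ is H\"older continuous with exponent $2\alpha-1$. Indeed, at two points a distance $\ell$ apart, the layer $h-y<C\ell$ contributes $O(\ell^{2\alpha-1})$, and the remaining parts differ by $O(\ell\int_\ell^\infty t^{2\alpha-3}\dt)$.

By \eqref{weak} the function $\beta h\sin\theta+\int_0^hyT_{12}\dy$ is Lipschitz. It follows that $\eta$, and by Schauder theory also $\psi$, is uniformly of class $C^{1,2\alpha-1}$. Since $\dv T=0$ in the fluid and $Tn=\frac12q^2n$ on the surface, \eqref{weak} now reduces to \eqref{Bernoulli}. Smoothness follows by bootstrapping.

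Finally, integrate Rellich's identity $\dv\big((0,y)|\nabla\varphi|^2-2y\varphi_y\nabla\varphi\big)=\varphi_x^2-\varphi_y^2$ over $\Sigma_\eta$. It bounds the $L^2$-norm of $\varphi_n$ on the surface by that of the tangential derivative and $\|\nabla\varphi\|_{L^2(\Sigma_\eta)}$, and hence by $C\|\eta\|_1$. The right-hand side of \eqref{Bernoulli} is $O(|\eta|+|\nabla\varphi|)$, so $\|\eta''\|_0\leq C\|\eta\|_1$.
\end{proof}

\section{Minimising sequences}\label{MS}

We treat two settings together. Each consists of a class $A$ of profiles, which is used to define $c_\mu$ and $D_\mu$, an interval $J$ and a reference speed $\nu_\circ$:
\begin{itemize}
\item[(G)] $\beta>\beta_1$, $A=X$, $J=(-1,2]$, $\nu_\circ=-\frac12\omega$;
\item[(L)] $\beta>0$, $A=X_\delta$, $J=(-\delta,\delta)$, $\nu_\circ=0$.
\end{itemize}
In (L) the number $\delta<\frac12$ is so small that Corollary \ref{smallamp} applies and $\int_J(\frac12\Lambda-t)_+\dt<\beta$. The last inequality also holds in (G). Write
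\[
\EE=\HH-\nu_\circ\II,\qquad \VV=\FF_{\nu_\circ},\qquad e(\mu)=c_\mu-2\nu_\circ\mu ,
\]
so that $\EE\geq\VV$ by \eqref{square}. A family of states or profiles is \emph{confined} if its profiles take values in a fixed compact subset of $J$.

\subsection{\emph{A priori} estimates}

\begin{lemma}\label{coercive}
In both settings $\VV\geq c\QQ$ on $A$. In (G) there is a constant $\kappa>\frac13$ such that
\begin{equation}\label{height}
\VV(\eta)\geq\kappa m_0\sqrt\beta\int\min\{|\eta|,1\}|\eta'|\dx .
\end{equation}
\end{lemma}
\begin{proof}
For (L) see Corollary \ref{smallamp}. In (G) we cut the fluid into layers of thickness $f_k=\min\{(h-2k)_+,2\}$, $k\geq0$, so that $\sum f_k=h$ and $\sum\SS(f_k)=\SS(\eta)$. Let $\tilde f_k$ be the truncation of $f_k$ with $\gamma(t)=\frac12+\frac1{24}t^3$. Since $\tilde f_k\leq2$ and $(1+\tilde f_k'^2)^{1/2}\leq2$, we have $\frac1{24}\int\tilde f_k^3\tilde f_k'^2\dx\leq\SS(\tilde f_k)$, and therefore
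\begin{equation}\label{layer}
\frac1{24}\int\big(f_k^3-\tilde f_k^3(1-\tilde f_k'^2)\big)\dx\leq\SS(f_k).
\end{equation}

Apply \eqref{remove} with $m=0$, $\tilde\eta=\tilde f_0-1$ and $\nabla\phi=\nabla^\perp\varphi$. The set $Z$ contains the disjoint sets $Z_k=\{0<y-2k<\tilde f_k\}$, $k\geq1$. The function $r=\frac12(y-2k)(\tilde f_k-y+2k)$ vanishes on $\partial Z_k$ and $\mathbf u$ has vorticity $\omega$, so
\[
\frac12\int_{Z_k}|\mathbf u|^2\geq\int_{Z_k}\Big(\omega\mathbf u\cdot\nabla^\perp r-\frac{\omega^2}2|\nabla r|^2\Big)
=\omega^2\int_{Z_k}\Big(r-\frac12|\nabla r|^2\Big)=\frac{\omega^2}{24}\int\tilde f_k^3(1-\tilde f_k'^2)\dx .
\]
Estimating $\VV(\tilde\eta)$ by \eqref{laminar}, \eqref{Nbound} and using \eqref{layer}, we arrive at
\[
\VV(\eta)\geq(\beta-\omega^2)\SS(\eta)+\frac12\|\eta\|_0^2+\frac{\omega^2}{24}\int\Big(2+\sum_{k\geq0}(f_k^3-3f_k)\Big)\dx .
\]
Where $\eta\leq1$ the last integrand equals $\eta^2(3+\eta)\geq2\eta^2$. Where $\eta>1$ it is at least $2$, because each full layer contributes $2$ and the one partial layer at least $-2$. Hence
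\[
\VV(\eta)\geq(\beta-\omega^2)\SS(\eta)+\frac12\|\eta\|_0^2+\frac{\omega^2}{12}\int\min\{\eta^2,1\}\dx .
\]
By \eqref{beta1} we have $\beta-\omega^2>\frac13\beta>\frac13m_0^2$, and clearly $\frac12+\frac1{12}\omega^2\geq\frac13m_0^2$. Inequality \eqref{MM} now gives \eqref{height} with $\kappa^2=(\beta-\omega^2)/3\beta$.
\end{proof}

In particular $e\geq0$ and $e(0)=0$. Next we describe how to cut a state in two. Put
\[
\Phi(x,z)=\phi(x,zh(x)),\qquad \varrho=\eta^2+\eta'^2+\int_0^1|\nabla\Phi|^2\,\mathrm dz .
\]
By \eqref{pairing} with $F=yf/h$, both $\HH$ and $\II$ are integrals over $\R$ of local densities bounded by $C\varrho$, where $C$ depends upon bounds for $\|\eta\|_{1,\infty}$ and $1/\inf h$. Let $\rho(x)=\min\{(|x|-R)_+,1\}$ and let $\Phi_\pm$ be the mean of $\Phi$ over $\{R<\pm x<R+1\}$. Define $s^{\mathrm{out}}$ by the pair $(\rho\eta,\rho(\Phi-\Phi_\pm))$ for $\pm x>0$, and $s^{\mathrm{in}}$ by subtracting this pair from $(\eta,\Phi)$. Poincar\'e's inequality yields
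\begin{equation}\label{cut}
|\HH(s)-\HH(s^{\mathrm{in}})-\HH(s^{\mathrm{out}})|+|\II(s)-\II(s^{\mathrm{in}})-\II(s^{\mathrm{out}})|\leq C\int_{R<|x|<R+1}\varrho\dx .
\end{equation}

\begin{lemma}\label{subadd}
Let $\beta>0$ be arbitrary and let $c_\mu$ be defined using $X$ or $X_\delta$.
\begin{enumerate}
\item One has $c_{\mu_1+\mu_2}\leq c_{\mu_1}+c_{\mu_2}$.
\item For $\mu\neq0$ and $0<a<1$ (respectively $0<a<\delta$),
\begin{equation}\label{test}
c_\mu+\omega\mu\leq m_0|\mu|\Big(1+\frac{\beta a^4}{3\mu^2}+\frac1{1+\frac34a}\Big).
\end{equation}
\item One has $c_\mu<2\nu_\pm\mu$ for $\pm\mu>0$. If $c_\mu$ is finite, it is a Lipschitz function of $\mu$ and the speed of every non-trivial minimiser lies in $[\nu_-,\nu_+]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $R\to\infty$ the energy and momentum of $s^{\mathrm{in}}$ tend to those of $s$. If $\eta\neq0$ we restore the exact momentum by adding to the potential a small multiple of a fixed, compactly supported $\Phi_0$ with $\int\Phi_0(x,1)\eta'\dx\neq0$. For the resulting states $\eta$ and $\nabla\phi$ have bounded support, so two of them can be placed side by side.

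(ii) For $\eta\leq0$, equations \eqref{Jmu} and \eqref{laminar} give
\[
\JJ_\mu(\eta)+\omega\mu\leq\tfrac12\beta\|\eta'\|_0^2+\tfrac12m_0^2\|\eta\|_0^2+2\mu^2\Big(\int(\eta^2-\eta^3)\dx\Big)^{-1}.
\]
Take $\eta=-a(1-k|x|)_+$ with $k=m_0a^2/(3|\mu|)$.

(iii) Let $\mu>0$. For $\beta\geq\bc$ use \eqref{test} with small $a$, and for $\beta<\bc$ use Theorem \ref{GWthm} and (i). The case $\mu<0$ is symmetric. It follows that
\begin{equation}\label{Lip}
c_{\mu+t}\leq c_\mu+2\max\{\nu_+t,\nu_-t\}
\end{equation}
for all $\mu$ and $t$. The difference quotients of $c_\mu$ thus lie in $[2\nu_-,2\nu_+]$, and \eqref{support} gives the bound on the speed.
\end{proof}

\begin{lemma}\label{notch}
Let $\beta>0$ be arbitrary and let $c_\mu$ be defined using $X$. For all $\mu\in\R$ and $\eta\in X$,
\[
c_\mu+\omega\mu\leq\FF_{-\omega/2}(\eta)+2\beta\inf h .
\]
\end{lemma}
\begin{proof}
Fix $x_0$ and define $1+\eta_\eps=\min\{h,\ \eps^2+\eps^{-1}(|x-x_0|-\eps)_+\}$. As $\eps\to0$ the area removed tends to zero and $\SS(\eta_\eps)\to\SS(\eta)+2h(x_0)$. Fix $r>0$. For $|m|\leq r$ inequality \eqref{removeF} gives $\FF_\nu(\eta_\eps)\leq\FF_\nu(\eta)+2\beta h(x_0)+o(1)$. For $|m|\geq r$ equation \eqref{laminar} gives $\FF_\nu(\eta_\eps)+2m\mu\leq C-m^2/(2\eps)+2m\mu$, which tends to $-\infty$ uniformly. By \eqref{Jmu},
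\[
c_\mu+\omega\mu\leq\max_{|m|\leq r}\big(\FF_\nu(\eta)+2m\mu\big)+2\beta h(x_0).
\]
Let $r\to0$.
\end{proof}

In (G) we define $E_*=\sup e$. Lemma \ref{notch} shows that
\begin{equation}\label{Estar}
E_*\leq\VV(\eta)+2\beta\inf h,\qquad E_*\leq m_0\sqrt\beta ,
\end{equation}
the second bound following from the first with $\eta=-a\exp(-m_0|x|/\sqrt\beta)$ and $a\uparrow1$. By \eqref{height},
\begin{equation}\label{two}
\sup\eta\geq2\quad\Longrightarrow\quad\VV(\eta)\geq3\kappa m_0\sqrt\beta>E_* .
\end{equation}
In (L) we let $E_*>0$ be so small that $\VV(\eta)\leq E_*$ implies $\|\eta\|_\infty\leq\frac12\delta$; it is reduced once more in Lemma \ref{smallmu}. In both settings the set $\{\eta\in A:\VV(\eta)\leq E\}$ is then confined for each $E<E_*$. Hence \emph{minimising sequences are confined whenever $e(\mu)<E_*$}, after finitely many terms are discarded.

\subsection{Application of the concentration-compactness principle}

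Choose $\beta'<\beta$ and a $C^1$ function $\gamma:\overline J\to(0,1)$ with $\beta'\gamma'(t)>(\frac12\Lambda-t)_+$ on $\overline J$. For a state whose profile takes values in $J$, let $\tilde\eta$ be the $\gamma$-truncation and let $\tilde s$, $Z$ be as in Lemma \ref{removal}. The profiles $\tilde\eta$ are uniformly Lipschitz.

\begin{lemma}\label{replace}
If $\eta$ takes values in $J$ and $\II(s)=2\mu$, then
\[
\SS(\eta)-\SS(\tilde\eta)+|Z|+\int_Z|\nabla\phi|^2+|\HH(s)-\HH(\tilde s)|+|\II(s)-\II(\tilde s)|\leq C(\HH(s)-c_\mu).
\]
\end{lemma}
\begin{proof}
By \eqref{Lip} we have $c_\mu\leq\HH(\tilde s)+\nu(\II(s)-\II(\tilde s))$ for one of the values $\nu=\nu_\pm$. Equation \eqref{remove} and Lemma \ref{trunc} then give
\[
\HH(s)-c_\mu\geq(\beta-\beta')\big(\SS(\eta)-\SS(\tilde\eta)\big)+\frac12\int_Z|\mathbf u|^2,\qquad |Z|\leq C\big(\SS(\eta)-\SS(\tilde\eta)\big).
\]
This bounds the first three terms. The last two follow from \eqref{remove} with $\nu=0$ and $\nu=1$.
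\end{proof}

Truncation therefore turns a confined minimising sequence into a confined, uniformly Lipschitz one. On any confined, uniformly Lipschitz family, Lemma \ref{coercive} and \eqref{square} give
\begin{equation}\label{bounded}
|\II|\leq C\int\varrho\dx\leq C\EE .
\end{equation}

\begin{corollary}\label{levels}
If $e(\mu)\leq E<E_*$, then $|\mu|\leq C(E)e(\mu)$. In (G) one has $E_*\geq\frac13m_0\sqrt\beta$. In both settings $e(\mu)>0$ for $\mu\neq0$.
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{bounded}. For the second, fix $h_0\in(0,1)$. By \eqref{two} and \eqref{bounded}, no minimising sequence for a sufficiently large $\mu$ satisfies $h\geq h_0$. Hence \eqref{height} gives $E_*\geq e(\mu)\geq\frac13m_0\sqrt\beta(1-h_0)^2$, and we let $h_0\to0$. The third assertion follows from the first two.
\end{proof}

We use concentration-compactness (Lions \cite{Lions}) in the following form.

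\begin{proposition}\label{profile}
Let $\{s_n\}$ be a confined minimising sequence for $\mu\neq0$. There are $\mu_1\neq0$ and $s\in D_{\mu_1}$ such that
\begin{equation}\label{split}
e(\mu)=e(\mu_1)+e(\mu-\mu_1).
\end{equation}
If $\mu_1=\mu$, a subsequence of $\{s_n\}$ converges in $d$, after translations, to $s$.
\end{proposition}
\begin{proof}
Replace $s_n$ by its truncation, so that $\int\varrho_n\dx$ is bounded. If $\|\eta_n\|_\infty\to0$, Corollary \ref{smallamp} and \eqref{square} give $c_\mu\geq2\nu_\pm\mu$, contrary to Lemma \ref{subadd}(iii). After translating and passing to a subsequence we may therefore assume that $\eta_n\to\eta\neq0$ locally uniformly and weakly in $H^1(\R)$. We may also assume that $\Phi_n\rightharpoonup\Phi$ in $H^1$ on bounded parts of the strip, and that $\varrho_n\dx$ converges vaguely to a finite measure $\lambda$. Let $s$ be the limiting state and put $2\mu_1=\II(s)$.

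Fix $R$. The traces of $\Phi_n$ converge strongly in $L^2_{\mathrm{loc}}(\R)$. Hence all terms in $\HH(s_n^{\mathrm{in}})$ and $\II(s_n^{\mathrm{in}})$ converge, except for $\SS$ and the Dirichlet integral, which are lower semicontinuous. As $n\to\infty$ the error in \eqref{cut} is at most $C\lambda(\{R\leq|x|\leq R+1\})$, and this tends to zero as $R\to\infty$. Since $e$ is continuous,
\[
e(\mu)\geq\EE(s)+e(\mu-\mu_1)\geq e(\mu_1)+e(\mu-\mu_1)\geq e(\mu).
\]
This proves \eqref{split} and shows that $s\in D_{\mu_1}$. Furthermore $\mu_1\neq0$ because $\EE(s)>0$.

If $\mu_1=\mu$, the same estimates show that $\limsup_n\EE(s_n^{\mathrm{out}})\to0$ as $R\to\infty$. By \eqref{bounded} the sequence $\{\varrho_n\}$ is tight. So $\eta_n\to\eta$ in $L^2(\R)$, and all terms in $\HH(s_n)$ other than the two lower semicontinuous ones converge. Since $\HH(s_n)\to\HH(s)$, these two converge as well. Thus
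\[
\|\eta_n-\eta\|_0\to0,\qquad\SS(\eta_n)\to\SS(\eta),\qquad\|\nabla\phi_n-\nabla\phi\|_{L^2(\R^2)}\to0 .
\]
By Lemma \ref{replace} the same is true of the original sequence.

Finally, the function $j(t)=\sqrt{1+t^2}-1$ satisfies $j(t)-j(a)-j'(a)(t-a)\geq c\,j(t-a)$ for bounded $a$ and all $t$. Because $\eta\in H^2(\R)$,
\[
c\,\SS(\eta_n-\eta)\leq\SS(\eta_n)-\SS(\eta)+\int(\sin\theta)'(\eta_n-\eta)\dx\to0 .\qedhere
\]
\end{proof}

\section{Strict sub-additivity}\label{SSA}

To show that $\mu_1=\mu$ in \eqref{split}, we prove that a minimiser with momentum $2\mu\neq0$ and speed $\nu$ satisfies
\begin{equation}\label{key}
\nu\neq\nu_\circ,\qquad c_{a\mu}<ac_\mu\quad\text{for all $a>1$ sufficiently close to $1$}.
\end{equation}
By \eqref{support}, the second property holds whenever $\FF_\nu(\eta)>0$.

\subsection{Preliminaries}

The following lemma combines a Rellich identity with the duality between harmonic and biharmonic estimates due to Fichera \cite{Fichera}. Long waves on a flat strip show that its constant is sharp.

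\begin{lemma}\label{harmonic}
Let $\eta\in X$ be smooth with bounded derivatives. Suppose that $v\in L^2(\Sigma_\eta)$ is harmonic, is smooth up to the boundary with bounded derivatives, and vanishes on the bed. Then
\[
\int_{\Sigma_\eta}v^2\leq\frac13\int h(1+\eta'^2)\,v(x,h)^2\dx .
\]
\end{lemma}
\begin{proof}
Let $\zeta\in H^2(\Sigma_\eta)\cap H^1_0(\Sigma_\eta)$ solve $\Delta\zeta=v$ and put $w=\zeta/y=\int_0^1\zeta_y(x,ty)\dt$. Then $w$ is smooth, $\nabla w\in L^2(\Sigma_\eta)$ and $v=y\Delta w+2w_y$. It follows that
\[
\partial_x(2yw_xw_y)+\partial_y\big(y(w_y^2-w_x^2)\big)=2vw_y-3w_y^2-w_x^2\leq\tfrac13v^2 .
\]
Integrate over $\Sigma_\eta$. The lateral boundary terms vanish along a suitable sequence of vertical lines, and $w=0$ on the surface, so
\[
\int\frac{\zeta_n(x,h)^2}h\dx\leq\frac13\int_{\Sigma_\eta}v^2 .
\]
Green's identity gives $\int_{\Sigma_\eta}v^2=\int(v\zeta_n)(x,h)\sqrt{1+\eta'^2}\dx$, and the Cauchy--Schwarz inequality completes the proof.
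\end{proof}

The first formula in the next lemma is the constancy of the flow force (cf.\ Benjamin \cite{Benjamin}).

\begin{lemma}\label{identities}
The waves in Proposition \ref{regular} satisfy
\begin{align}
\beta(1-\cos\theta)&=W_\nu(\eta)+\frac12\int_0^h(\varphi_x^2-\chi_y^2)\dy,\label{force}\\
\beta(1-\cos\theta)&\leq\int_\eta^{\sup\eta}p_\nu(t)_+\dt,\label{slope}\\
\FF_\nu(\eta)&\geq\int\big(\beta\cos\theta-\tfrac23hp_\nu(\eta)\big)\eta'^2\dx .\label{positive}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{Bernoulli} implies
\begin{equation}\label{cos}
\beta(\cos\theta)'=\eta'\big(p_\nu(\eta)-\tfrac12q^2\big),
\end{equation}
and $\dv T=0$ implies $(\int_0^hT_{11}\dy)'=\frac12q^2\eta'$. So $\beta\cos\theta+\int_0^h(T_{11}-p_\nu(y-1))\dy$ is constant. By \eqref{density} the two sides of \eqref{force} differ by a constant, which is zero because both are integrable.

To obtain \eqref{slope}, integrate \eqref{cos} from the given point in the direction of increasing $\eta$, up to the first zero of $\eta'$ or to infinity, and discard the term containing $q^2$.

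Integrating \eqref{force} and substituting into \eqref{laminar} gives
\[
\FF_\nu(\eta)=\beta\int\eta'^2\cos\theta\dx-\int_{\Sigma_\eta}\varphi_x^2 .
\]
Apply Lemma \ref{harmonic} to $v=\varphi_x=\psi_x$, for which $(1+\eta'^2)v^2=q^2\eta'^2$ on the surface. By \eqref{Bernoulli},
\[
\int_{\Sigma_\eta}\varphi_x^2\leq\frac23\int hp_\nu(\eta)\eta'^2\dx+\frac{2\beta}3\int h\eta'^2(\sin\theta)'\dx .
\]
Now $\eta'^2(\sin\theta)'=\Theta(\eta')'$, where $\Theta(t)=\int_0^tr^2(1+r^2)^{-3/2}\,\mathrm dr$. The last integral thus equals $-\int\eta'\Theta(\eta')\dx\leq0$.
\end{proof}

\subsection{The case $\beta>\beta_1$}

\begin{proposition}\label{strong}
In (G) every element of $D_\mu$ with $\mu\neq0$ satisfies $\FF_\nu(\eta)>0$ and $m\neq0$, and hence \eqref{key}. The union of all the sets $D_\mu$ is confined and uniformly Lipschitz.
\end{proposition}
\begin{proof}
\emph{Step 1: positivity.} We have $\sup\eta<2$ by \eqref{two} and $\nu^2\leq\Lambda$ by Lemma \ref{subadd}. Put $P_\nu=\int_{-1}^2p_\nu(t)_+\dt\leq\beta_1$. Since $p_\nu$ is decreasing, $\frac23hp_\nu(\eta)\leq\int_{-1}^\eta p_\nu(t)_+\dt$. Inequalities \eqref{slope} and \eqref{positive} therefore give
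\begin{equation}\label{Fpos}
\beta\cos\theta\geq\beta-P_\nu,\qquad\FF_\nu(\eta)\geq(\beta-P_\nu)\|\eta'\|_0^2>0 .
\end{equation}
With Lemma \ref{coercive}, this also bounds $\|\eta\|_{1,\infty}$ and $\|\eta\|_1$ uniformly over all minimisers.

\emph{Step 2: the flux.} Write $\varphi=\omega\varphi^1-m\varphi^2$ (with superscripts as labels), where $\varphi^1=\frac12y\eta+\chi^1$ and $\varphi^2=y\eta/h+\chi^2$ are harmonic and $\chi^1,\chi^2\in H^1_0(\Sigma_\eta)$. Then
\begin{equation}\label{orth}
\int_{\Sigma_\eta}(\varphi^1_xr_x+\chi^1_yr_y)=0,\qquad r\in H^1_0(\Sigma_\eta).
\end{equation}
Taking $r=\chi^2$, we find from \eqref{laminar} that $\FF_\nu=\VV+\omega mB-m^2\LL$, where $B=\int_{\Sigma_\eta}\varphi^1_x\,y\eta'h^{-2}$. Hence \eqref{Jmu} gives
\begin{equation}\label{mue}
2\mu=2m\LL-\omega B,\qquad e(\mu)=\VV+m^2\LL .
\end{equation}

By \eqref{beta1}, $P_{-\omega/2}\leq\frac12+\frac38\omega^2<\frac12\beta$. There is thus $m_1\in(0,\frac16m_0)$ such that $P_\nu\leq\frac12\beta$ for $|m|\leq m_1$. Suppose that $|m|\leq m_1$. Then \eqref{Fpos} gives $\eta'^2\leq3$ and $\FF_\nu\geq\frac12\beta\|\eta'\|_0^2$.

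Let $Y_1$ and $Y_2$ be the $L^2(\Sigma_\eta)$-norms of $\varphi^1_x/h$ and $\chi^1_y/h$. Take $r=\chi^1/h^2$ in \eqref{orth} and use Poincar\'e's inequality on vertical segments:
\[
\frac B2=Y_1^2+Y_2^2-2\int_{\Sigma_\eta}\frac{\varphi^1_x\chi^1\eta'}{h^3}
\geq Y_1^2+Y_2^2-\frac{2\sqrt3}\pi Y_1Y_2\geq\frac23\max\{Y_1^2,Y_2^2\}.
\]
On the other hand $B\leq Y_1(\frac13\int h\eta'^2\dx)^{1/2}\leq Y_1\|\eta'\|_0$. It follows that
\[
0\leq B\leq\tfrac34\|\eta'\|_0^2,\qquad Y_2\leq\|\eta'\|_0 .
\]
Since $2m_0|\omega|\leq\Lambda<\beta$, we obtain $m_0|\omega|B\leq\frac34\FF_\nu$. Lemma \ref{subadd} gives $e(\mu)\leq2m_0|\mu|$, so by \eqref{mue}
\[
\FF_\nu=e(\mu)-2m\mu\leq\tfrac76m_0\big(2|m|\LL+|\omega|B\big)\leq\tfrac73m_0|m|\LL+\tfrac78\FF_\nu .
\]
We conclude that
\begin{equation}\label{flux}
\|\eta'\|_0^2\leq C|m|\LL\qquad\text{whenever }|m|\leq m_1 .
\end{equation}
In particular $m\neq0$.

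\emph{Step 3: distance from the bed.} Suppose that $\min h=\eps^2$ with $\eps<\frac14$ small. The bound $\|\eta\|_\infty^2\leq\|\eta\|_0\|\eta'\|_0$ shows that $\|\eta\|_0$ and $\|\eta'\|_0$ are bounded below, and by \eqref{Nbound} so is $\LL$. By \eqref{Estar} and \eqref{mue},
\[
m^2\LL\leq E_*-\VV\leq2\beta\eps^2 .
\]
Hence $|m|\leq m_1$, and \eqref{flux} gives $|m|\LL\geq c$.

Put $I=\{x:h(x)<\eps\}$. Let $r$ be the piecewise linear function with $r(0)=0$, $r(\eps)=\eps$ and $r=0$ on $[\frac12,\infty)$. Multiplying \eqref{Bernoulli} by $r(h)$ gives
\[
\beta\int r'(h)\eta'^2\cos\theta\dx\leq\int r(h)p_\nu(\eta)\dx\leq C\eps .
\]
As $r'(h)\geq-4\eps$ outside $I$, it follows that $\int_I\eta'^2\dx\leq C\eps$. Next integrate \eqref{force} over $I$, where $W_\nu(\eta)\geq\frac14-m^2\eta^2/(2h)$. Since $\LL\geq\int\eta^2/(2h)\dx+\frac12\int_{\Sigma_\eta}(\chi^2_y)^2$, we obtain
\[
\tfrac14|I|\leq\frac\beta2\int_I\eta'^2\dx+2m^2\LL+\omega^2\eps^2Y_2^2\leq C\eps .
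\]
Now \eqref{Nbound} yields $\LL\leq C(|I|\eps^{-2}+\eps^{-1})\leq C\eps^{-1}$. Therefore $c^2\leq(m\LL)^2\leq2\beta\eps^2\LL\leq C\eps$, which bounds $\eps$ from below.
\end{proof}

\subsection{The case of small momentum}

Take the ball $U$ in Theorem \ref{GWthm} so small that $U\subset X_\delta$.

\begin{lemma}\label{smallmu}
In (L), if $E_*$ is sufficiently small, every element of $D_\mu$ with $0<e(\mu)<E_*$ satisfies \eqref{key}, $\|\eta\|_2^2\leq C|\mu|$ and $\eta\in U$.
\end{lemma}
\begin{proof}
By symmetry let $\mu>0$. Lemma \ref{replace} shows that $\eta=\tilde\eta$, so the constant in Proposition \ref{regular} is uniform. Lemmata \ref{coercive} and \ref{subadd} and the formula $\mu=\nu\LL-\GG$ then show that $\|\eta\|_2^2$, $\|\eta\|_1^2$, $c_\mu$ and $\mu$ are all comparable, and hence $O(E_*)$. Thus $\eta\in U$ and $c_\mu=c_\mu^U$.

Let $F_2=\frac12\int g_\nu|\hat\eta|^2\dk$ and $F_3=O(\mu^{3/2})$ be the quadratic and cubic parts of $\FF_\nu(\eta)$. Analyticity and the equation $\mathrm d\FF_\nu[\eta](\eta)=0$ give
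\[
2F_2+3F_3=O(\mu^2),\qquad\FF_\nu(\eta)=\tfrac13F_2+O(\mu^2).
\]
If $\nu=0$ then $F_2\geq c\mu$, which contradicts the first relation.

For $\beta<\bc$, Theorem \ref{GWthm} gives $c_{a\mu}\leq c^U_{a\mu}<ac^U_\mu=ac_\mu$. For $\beta\geq\bc$ we show that $\FF_\nu(\eta)=c_\mu-2\nu\mu$ is positive. This is clear if $\nu<0$. If $0<\nu\leq\nu_+$, concavity in $\nu$ gives $g_\nu\geq(1-\nu/\nu_+)g_0$. Using also \eqref{test} with $a$ a small multiple of $\mu^{2/3}$, we find that
\[
c(\nu_+-\nu)\mu-C\mu^2\leq\FF_\nu(\eta)\leq2(\nu_+-\nu)\mu-c\mu^{\frac53}.
\]
These inequalities force $\nu_+-\nu\geq c\mu^{2/3}$, and the first then shows that $\FF_\nu(\eta)>0$.
\end{proof}

\subsection{Derivation of the strict sub-additivity property}

\begin{theorem}\label{SSAthm}
In both settings $\{e<E_*\}$ is an open interval $(\mu_-,\mu_+)$ containing zero. On each side of zero in its closure, $e$ increases strictly and $e(\mu)/|\mu|$ decreases strictly with $|\mu|$. For each $\mu\neq0$ in this closure, every confined minimising sequence has a subsequence which converges in $d$, after translations, to an element of $D_\mu$.
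\end{theorem}
\begin{proof}
We consider positive momenta. Suppose that $\mu>0$ and $e(\mu)<E_*$, and let $\nu$ be the speed of the minimiser given by Proposition \ref{profile}. By sub-additivity, \eqref{support} and \eqref{split},
\[
e(\mu+t)\leq e(\mu_1+t)+e(\mu-\mu_1)\leq e(\mu)+2(\nu-\nu_\circ)t+O(t^2).
\]
Since $\nu\neq\nu_\circ$, the point $\mu$ is not a local minimum of $e$.

Let $0<t_1<t_2$ and $e(t_2)<E_*$. If $e(t_2)\leq e(t_1)$, Corollary \ref{levels} shows that $e$ attains its minimum over $[t_1,\infty)$ at an interior point, which has just been excluded. Hence $e$ increases strictly on an interval $(0,\mu_+)$ and $e\geq E_*$ beyond it. Because $e$ is positive away from zero, it follows that $0<\mu_1\leq\mu$ in \eqref{split} whenever $0<\mu\leq\mu_+$.

Put $r(t)=e(t)/t$ and fix $t_2\in(0,\mu_+)$. Sub-additivity gives $r(2t)\leq r(t)$, so $r$ attains its minimum over $(0,t_2]$. Suppose it does so at a point $\mu<t_2$. By \eqref{split} it then also does so at $\mu_1\leq\mu$, where $D_{\mu_1}$ is non-empty. This contradicts \eqref{key}. So $t_2$ is the only minimum point, and $r$ is strictly decreasing.

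It follows that $e(\mu)<e(\mu_1)+e(\mu-\mu_1)$ for $0<\mu_1<\mu\leq\mu_+$. Hence $\mu_1=\mu$ in Proposition \ref{profile}.
\end{proof}

\section{Existence theory and consequences}

\subsection{Minimisation}

\begin{proof}[Proof of Theorem \ref{global}]
Minimising sequences are confined for $\mu\in(\mu_-,\mu_+)$. Theorem \ref{SSAthm} therefore gives (ii) and shows that $D_\mu$ is non-empty for these momenta. Together with \eqref{Estar} and Corollary \ref{levels} it also gives (iii).

By Proposition \ref{strong} and \eqref{bounded} the momenta of all minimisers are bounded, so $\mu_\pm$ are finite. Moreover $2m_0|\mu_\pm|>e(\mu_\pm)=E_*\geq\frac13m_0\sqrt\beta$. Minimisers for $\mu_n\uparrow\mu_+$ form a confined minimising sequence for $\mu_+$, so $D_{\mu_+}$ is non-empty, and likewise $D_{\mu_-}$. Outside $[\mu_-,\mu_+]$ the function $e$ is constant. A minimiser there would have $m=0$ by \eqref{support}, contrary to Proposition \ref{strong}. This proves (i).

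For (iv) let $\mu>0$. Smoothness is Proposition \ref{regular}. Since $e$ is non-decreasing, \eqref{support} gives $m\geq0$, and thus $m>0$. The inequality $\FF_\nu(\eta)>0$ says that $m<m':=e(\mu)/(2\mu)$, and $m'<m_0$. If $\mu\geq\frac16\sqrt\beta$, then \eqref{test} with $a=\frac14$ gives
\[
m'\leq\tfrac12m_0\big(1+\tfrac3{64}+\tfrac{16}{19}\big)<0.945\,m_0 .
\]
Put $\nu'=m'-\frac12\omega$, so that $\FF_{\nu'}(\eta)\leq e(\mu)-2m'\mu=0$. Suppose that $\|\eta\|_\infty\leq\frac1{15}$. Then $W_{\nu'}(\eta)\geq\frac12m_0^2\eta^2(\frac{44}{45}-\frac{15}{14}\cdot0.945^2)\geq0$. Inequality \eqref{slope} gives $\cos\theta\geq\frac{14}{15}$, so that $\SS(\eta)\geq\frac{14}{29}\|\eta'\|_0^2$, while \eqref{Nbound} gives $\NN_{\nu'}\leq\frac14\Lambda\|\eta'\|_0^2$. By \eqref{laminar} we obtain the contradiction $\FF_{\nu'}(\eta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Theorem \ref{SSAthm} in setting (L) and take $0<\mu_0\leq\min\{|\mu_-|,\mu_+\}$. The remaining assertions follow from Proposition \ref{regular} and Lemma \ref{smallmu}. In particular all minimisers lie in $U\subset X_\delta$, so the two minimisation problems have the same solutions.
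\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{stable}]
By Theorem \ref{SSAthm} the set $D_\mu$ is compact modulo translations, and its profiles take values in the interior of $J$. After reducing $\eps$ we can thus choose a compact interval $J'\subset J$ such that the profile of any state within distance $\eps$ of $D_\mu$ takes values in the interior of $J'$.

Suppose there are families $s_n(t)$ and times $t_n$ with $\dist(s_n(0),D_\mu)\to0$ and $\dist(s_n(t_n),D_\mu)\geq\eps$. If the range of $\eta_n(t)$ meets $\partial J'$ before time $t_n$, replace $t_n$ by the first such time; the distance is still at least $\eps$. The sequence $\{s_n(t_n)\}$ is now confined. By Corollary \ref{cont} and the conservation of $\HH$ and $\II$ it is a minimising sequence. This contradicts Theorem \ref{SSAthm}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{sharp}}

\subsection{The case $\beta<4\omega^2/\pi^5$}

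Take $m=0$ and let $\eta_\eps$ be the profile in the proof of Lemma \ref{notch} with $\eta=0$ and $x_0=0$. Then $\psi=\omega\tau$, where $-\Delta\tau=1$ and $0\leq\tau\leq\frac18$. Extend $\tau$ by zero and put
\[
a(x)=\sqrt2\int_0^1\tau\sin\pi y\dy,\qquad a_\infty=\sqrt2\int_0^1\tfrac12y(1-y)\sin\pi y\dy=\frac{2\sqrt2}{\pi^3}.
\]
For $|x|>2\eps$ we have $\chi=\omega(\tau-\frac12y(1-y))$, so
\[
\NN_{-\omega/2}(\eta_\eps)\geq\frac{\omega^2}2\Big(\int a'^2\dx+\pi^2\int_{|x|>2\eps}(a-a_\infty)^2\dx\Big)\geq\frac{\pi\omega^2}2\sum_\pm\big(a(\pm2\eps)-a_\infty\big)^2 .
\]
Now $a(0)\to0$, and hence $a(\pm2\eps)\to0$ along any sequence for which the left-hand side is bounded. By \eqref{laminar},
\[
\limsup_{\eps\to0}\FF_{-\omega/2}(\eta_\eps)\leq2\beta-8\omega^2/\pi^5<0 .
\]
By Lemma \ref{notch}, $c_\mu+\omega\mu$ is negative, and by sub-additivity it is unbounded below. Equation \eqref{square} shows that $\inf\FF_{-\omega/2}=-\infty$. A second use of Lemma \ref{notch} gives $c_\mu=-\infty$ for every $\mu$.\qed

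\subsection{The case $\omega=0$}

Here all constants are independent of $\beta$. We have $\KK=\beta\SS+\frac12\|\eta\|_0^2$ and $\GG=0$, and $0\leq c_\mu\leq2\beta$ by Lemma \ref{notch}. We show that $\sup_\mu c_\mu\geq\beta$ for small $\beta$, whereas $c_\mu\leq\frac34\beta$ whenever $D_\mu$ is non-empty. The result then follows from the continuity of $c_\mu$.

Suppose that $0<a=\|\eta\|_\infty\leq\frac34$, $\SS(\eta)\leq2$ and $\|\eta\|_0\leq1$. Truncation with $\gamma(t)=\frac12+t/(4a)$ gives a uniformly Lipschitz profile with $|Z|\leq8a$. Dividing \eqref{removeF} by $\nu^2$ and letting $\nu\to\infty$, we find that
\begin{equation}\label{Lsmall}
\LL(\eta)\leq\LL(\tilde\eta)+\tfrac12|Z|\leq C\|\tilde\eta\|_0\|\tilde\eta\|_1+4a\leq C(\|\eta\|_0+a).
\end{equation}
If $\JJ_\mu(\eta)<\beta$, then $2(a-\frac18)\leq\int_{|\eta|>1/8}|\eta'|\dx\leq1+128\beta$, so $a\leq\frac34$ for small $\beta$. Hence $\mu^2\leq\beta\LL(\eta)\leq C\beta$. It follows that $c_\mu\geq\beta$ for large $\mu$.

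Next we claim that the amplitude of minimisers tends to zero with $\beta$, uniformly in $\mu$. Equation \eqref{Bernoulli} at a crest and the inequality $g_\nu(\beta^{-1/2})\geq0$ give $\sup\eta\leq\frac12\nu^2\leq\sqrt\beta$. Suppose that $\eta(x_0)\leq-\ell$ for a fixed $\ell\in(0,1)$, and fix a non-negative, non-zero $\rho\in C_c^\infty(1-\ell,1-\frac12\ell)$. Integrate $\dv(\rho(y)T_{11},\rho(y)T_{21})=\rho'\psi_x\psi_y$ over $\Omega=\Sigma_\eta\cap\{x>x_0\}$. Using $\psi_y=\nu+\varphi_y$ and the limits $\psi\to\nu(y-1)$, $T_{11}\to-\frac12\nu^2$ as $x\to\infty$, we obtain
\[
\frac12\int_{x_0}^\infty q^2\rho(h)\eta'\dx=\frac{\nu^2}2\int\rho\dy-\int_\Omega\rho'\varphi_x\varphi_y .
\]
Multiplying \eqref{cos} by $\rho(h)$ and integrating therefore gives
\[
\int(1-y)\rho\dy=-\int_\Omega\rho'\varphi_x\varphi_y-\beta\int_{x_0}^\infty\rho'(h)\sin\theta\dx .
\]
The left-hand side is a fixed positive number. The right-hand side is $O(\beta)$, because $\int_{\Sigma_\eta}|\nabla\varphi|^2+\|\eta\|_0^2\leq4\beta$. This is impossible for small $\beta$, and the claim follows.

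By \eqref{Lsmall}, minimisers thus satisfy $\mu^2\leq2\beta\LL(\eta)=o(\beta)$. Compare them with $\eta_\eps=-\frac14(1-|x|/\eps)_+$, for which $\KK(\eta_\eps)\to\frac12\beta$. Continue the harmonic extension of $\eta_\eps$ by $y-1$ into the notch. The resulting function on the flat strip vanishes on the bed and equals $y-1$ on $\{0\}\times(\frac34,1)$. Its Dirichlet integral $2\LL(\eta_\eps)+\frac14\eps$ is therefore bounded below by the trace theorem. Hence $c_\mu\leq\frac12\beta+C\mu^2\leq\frac34\beta$.\qed

\end{document}
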